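# Superlinearly many thin cylinders can touch a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_N$ be the largest common radius of $N$ non-overlapping infinite circular cylinders touching the unit ball in $\mathbb R^3$. The known bounds were $c/N\le R_N\le CN^{-2/3}$, and it was open whether $NR_N$ is bounded. We prove by an explicit construction that $R_N\ge N^{-3/4-o(1)}$. Equivalently, $r^{-4/3+o(1)}$ cylinders of radius $r$ can touch the unit ball, while the ring of parallel cylinders has only about $\pi/r$. The arithmetic lemma behind the construction also gives partial ovoids of size $cq^{3/2}$ in the symplectic quadrangle $W(3,q)$ for every prime $q$.

## 1. Introduction

How many non-overlapping infinite circular cylinders of radius $r$ can touch the unit ball? Write $\mathcal N(r)$ for this number. For $N\ge3$, let $R_N$ be the largest $r$ with $\mathcal N(r)\ge N$. The problem goes back to Kuperberg [K].

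### Previous results

Kuperberg's conjecture $\mathcal N(1)=6$ was proved by Matić and Radoičić [MR], after work of Heppes and Szabó [HS] and of Braß and Wenk [BW]. Matić, Radoičić and Spomer [MRS] proved $R_4=1+\sqrt2$. Glazyrin [G] improved the upper bounds for $N=6,7$ and $9\le N\le19$.

Much less is known about the asymptotic behaviour of $R_N$, which is asked for in [BMP, Section 2.4]. A ring of parallel cylinders gives
$$R_N\ge \frac{\sin(\pi/N)}{1-\sin(\pi/N)}\sim\frac\pi N .$$
The ring can be improved by the deformations of Ogievetsky and Shlosman [OS], developed further in [MRS], but the resulting bounds still have order $1/N$. In the other direction, the area argument of [BW] gives $R_N=O(N^{-2/3})$; see [G].

Problem 13.3 of [MRS] asks to determine $\lim NR_N$ or to show that it does not exist. As Glazyrin points out, it was not even known whether $NR_N$ is bounded.

### New results

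**Theorem 1.** *There is an absolute constant $C$ such that, for all sufficiently large $N$,*
$$R_N\ \ge\ N^{-3/4}\exp\!\big(-C\sqrt{\log N\,\log\log N}\,\big).$$
*In particular $NR_N\to\infty$, and $\mathcal N(r)\ge r^{-4/3+o(1)}$ as $r\to0$.*

This settles Problem 13.3 of [MRS] and the boundedness question in [G]. The possible range for the decay exponent of $R_N$ shrinks from $[2/3,1]$ to $[2/3,3/4]$. We do not determine the exact exponent.

The method has a consequence in finite geometry. A *partial ovoid* of $W(3,q)$ is a set of points of $\mathrm{PG}(3,q)$, no two of which are orthogonal for a fixed nondegenerate alternating form. Ceria, De Beule, Pavese and Smaldore [CDPS] constructed partial ovoids with about $q^{3/2}/3$ points when $q$ is an odd square not divisible by $3$. For odd primes $q$, their Table 1 records Tallini's lower bound $2q+1$ and upper bound $q^2-q+1$. I know of no earlier lower bound of the form $q^{1+c}$ for primes.

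**Theorem 2.** *For every prime $q$, the space $W(3,q)$ has a partial ovoid with at least $(q/24)^{3/2}$ points.*

### The idea

In stereographic coordinates, a tangent line to the sphere is a point of the plane together with a direction. Two tangent lines are coplanar exactly when the vector between their points is parallel or perpendicular to their mean direction. We must therefore keep both components of this vector away from zero.

We build each line as a product of successively smaller rigid motions of the plane. Each motion carries six integers of data and a much smaller *check digit*. If two products first differ at a given factor, the check digit ensures that both components, suitably rescaled, are close to nonzero integers. The reason is 2-adic. The digits are interleaved so that the check digits of one generation fill the gaps between the data digits of the next.

The idea of using self-affine and digit constructions for such a separation problem comes from work on the point–line minimal distance problem by Logunov and Zakharov [LZ] and by Hunter, Pohoata, Verstraete and Zhang [HPVZ]. The latter builds on Ruzsa [R]; see also Pohoata [P]. Our parity lemma is an integer version of the classical fact that elliptic quadrics are symplectic ovoids in characteristic $2$. The proofs below are self-contained.

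**Notation.** Primed symbols refer to the second of two objects being compared, and $\Delta x=x-x'$. The 2-adic valuation is $\nu$, with $\nu(0)=\infty$. All constants implied by $O(\cdot)$ are absolute.

## 2. The distance between tangent lines

Suppose $N$ lines tangent to the unit sphere have pairwise distances at least $2r$. After dilation by $1+r$, they are the axes of non-overlapping cylinders of radius $r$ touching the unit ball. Hence $R_N\ge r$, and it suffices to construct well-separated tangent lines.

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. For $p\in\mathbb C$ and $\phi\in\mathbb R$, put
$$\rho=1+|p|^2,\qquad P(p)=\frac{(2p,\ |p|^2-1)}{\rho},\qquad V(p,\phi)=\frac\rho2\,\frac{d}{dt}\Big|_{t=0}P(p+te^{2i\phi}).$$
Inverse stereographic projection $P$ is conformal with factor $2/\rho$, so $V$ is a unit tangent vector to the sphere. Let $\ell(p,\phi)=P(p)+\mathbb R\,V(p,\phi)$.

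**Lemma 3.** *There is an absolute constant $c_0>0$ with the following property. Let $(p,\phi)\ne(p',\phi')$, with $|p|,|p'|,|\phi|,|\phi'|\le1$, and put*
$$W=e^{-i(\phi+\phi')}(p-p').\tag{1}$$
*Then*
$$\operatorname{dist}\big(\ell(p,\phi),\ell(p',\phi')\big)\ \ge\ c_0\,\frac{|\operatorname{Re}W|\,|\operatorname{Im}W|}{|W|+|\phi-\phi'|}.$$

*Proof.* We first show that
$$|\det(P-P',V,V')|=\frac{4\,|\operatorname{Re}W|\,|\operatorname{Im}W|}{\rho\rho'}.\tag{2}$$
Let $X=(1,p,|p|^2)\in\mathbb R^4$, and let a dot denote the derivative in the direction $e^{2i\phi}$. Set $J=|\det(X,\dot X,X',\dot X')|$.

The linear map $(\alpha,\zeta,\beta)\mapsto(\alpha+\beta,2\zeta,\beta-\alpha)$ of $\mathbb R\times\mathbb C\times\mathbb R$ has determinant $8$. It sends $X$ to $\rho(1,P)$ and $\dot X$ to $\dot\rho(1,P)+2(0,V)$. Thus
$$8J=4\rho\rho'\,|\det(P-P',V,V')|.$$

Rotations and translations of the plane act on $X$ by linear maps of determinant $1$. To compute $J$, we may therefore move $p'$ to $0$ and $p$ to $W=x+iy$. The two directions become $e^{\pm i(\phi-\phi')}=a\pm ib$, with $a^2+b^2=1$. Then
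$$J=\left|\det\begin{pmatrix}x&y&x^2+y^2\\ a&b&2(ax+by)\\ a&-b&0\end{pmatrix}\right|=2|xy|,$$
which proves (2).

The determinant in (2) is unchanged when $P$ and $P'$ slide along their lines. Its absolute value is therefore at most the distance between the lines times $|V\times V'|$. Since $V$ is a smooth function of $(p,\phi)$ on a compact convex set,
$$|V\times V'|\le|V-V'|=O(|p-p'|+|\phi-\phi'|).$$
The lemma follows because $\rho\rho'\le4$ and $|p-p'|=|W|$. ∎

## 3. A parity lemma

For nonnegative integers with binary expansions $x=\sum x_j2^j$ and $t=\sum t_j2^j$, define
$$f(x,t)=\sum_j4^j(x_j+t_j)+2\sum_{j<l}2^{j+l}\,t_jx_l .$$
If $H$ is a power of $2$ and $0\le x,t<H$, then
$$0\le f(x,t)\le\tfrac23H^2+2xt<3H^2.\tag{3}$$

**Lemma 4.** *For nonnegative integers $x,t,x',t'$, the integer*
$$D(x,t;x',t')=f(x,t)-f(x',t')-(t+t')(x-x')$$
*has valuation $\nu(D)=2\min\{\nu(x-x'),\nu(t-t')\}$.*

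*Proof.* The case $(x,t)=(x',t')$ is trivial. Otherwise let $j$ be the minimum in the statement, and write
$$x=x^0+2^jX,\quad x'=x^0+2^jX',\quad t=t^0+2^jT,\quad t'=t^0+2^jT',$$
where $0\le x^0,t^0<2^j$. From the definition of $f$,
$$f(x,t)=f(x^0,t^0)+2^{j+1}t^0X+4^jf(X,T),$$
and likewise for $f(x',t')$. Also
$$(t+t')(x-x')=2^{j+1}t^0\Delta X+4^j(T+T')\Delta X.$$
Hence $D(x,t;x',t')=4^jD(X,T;X',T')$. Since $f(X,T)\equiv X+T\pmod 2$,
$$D(X,T;X',T')\equiv\Delta X+\Delta T+\Delta X\,\Delta T\pmod2 .$$
The right side is odd, because $\Delta X$ and $\Delta T$ are not both even. ∎

*Proof of Theorem 2.* We may assume $q\ge7$. Let $H=2^h$ be the largest power of $2$ with $6H^2\le q$, so that $H>\sqrt{q/24}$. Let $\Omega$ be the set of the $H$ integers $\sum_{j<h}2^{2j+1}w_j$ with $w_j\in\{0,1\}$. Consider the $H^3$ integer vectors
$$\big(1,\ x,\ t,\ f(x,t)+w-xt\big),\qquad 0\le x,t<H,\quad w\in\Omega .$$
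On two of them, the alternating form $X_3X_0'-X_0X_3'+X_2X_1'-X_1X_2'$ takes the value
$$D(x,t;x',t')+(w-w').$$
By Lemma 4, the first term has even valuation unless $(x,t)=(x',t')$, when it vanishes. The second has odd valuation unless $w=w'$. So the value is nonzero for distinct vectors. By (3), its absolute value is less than $3H^2+2H^2+H^2\le q$. It is therefore nonzero modulo $q$, and the vectors give $H^3$ distinct, pairwise non-orthogonal points. ∎

## 4. The construction

Let $K\ge2$ and $S\ge1$ be integers, and let $L$ be a large power of $2$. The implied constants in Sections 4 and 5 do not depend on $K$, $S$ or $L$. We fix $L$, once and for all, large enough in terms of those constants. Put
$$Q_s=L^{2^s},\qquad H_s=Q_s/L\qquad(1\le s\le S+1).$$
Thus $Q_{s+1}=Q_s^2$ and $H_{s+1}=LH_s^2$.

### 4.1 Places and digits

A *place* is a pair $(s,j)$ of integers with $1\le s\le S+1$ and $3K<j\le6K$. Its *generation* is $s$ and its *value* is $Q_s^{-j}$.

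Order the places lexicographically. Since $Q_{s-1}^{-6K}=Q_s^{-3K}$, the value of each place $(s,j)$ other than the first is $1/Q_s$ times the value of the preceding place. The smallest value is
$$\delta=Q_{S+1}^{-6K}=Q_S^{-12K}.$$

An *expansion* is a sum $\sum c_{s,j}Q_s^{-j}$ over the places, with *digits* $c_{s,j}\in\mathbb Z[i]$ satisfying $|c_{s,j}|\le6H_s$. The real and imaginary parts of an expansion are again expansions.

**Lemma 5.** *Consider any expansion.*

*(a) If $\varepsilon$ is the value of a place, or $\varepsilon=Q_1^{-3K}$, then the terms at places of value less than $\varepsilon$ have absolute values summing to at most $12\varepsilon/L$.*

*(b) If the digit at a place of value $\varepsilon$ is nonzero, then the expansion has absolute value at least $\varepsilon/2$.*

*Proof.* The term at $(s,j)$ has absolute value at most $(6/L)Q_s^{-(j-1)}$. Here $Q_s^{-(j-1)}$ is the value of the preceding place, or $Q_1^{-3K}$ for the first place. Successive values decrease by a factor of at least $2$, which gives (a). For (b), apply (a) at the first place with a nonzero digit, and use $L\ge24$. ∎

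### 4.2 The steps

A *step* is a pair $m=(s,k)$ with $1\le s\le S$ and $K\le k\le2K-2$. Steps are also ordered lexicographically.

At each step we freely choose six integers, called its *data*:
$$u_1,u_2,v_1,v_2,\sigma,\tau\in\{0,\dots,H_s-1\}.$$
Put $u=u_1+iu_2$, $v=v_1+iv_2$ and $F=F_1+iF_2$, where
$$F_h=f(u_h,\tau)+2f(v_h,\sigma)\qquad(h=1,2).$$
The translation and the angle of the step are
$$
\begin{aligned}
z_m&=u\,Q_s^{-(3k+1)}+2v\,Q_s^{-(3k+5)}+iF\,Q_{s+1}^{-(3k+3)},\\
\varphi_m&=\sigma\,Q_s^{-(3k+1)}+\tau\,Q_s^{-(3k+5)}.
\end{aligned}\tag{4}
$$
We call $iF$ the *check digit*. The value $Q_s^{-(6k+6)}$ of its place is the product of the values of the two data places.

The indices $3k+1$, $3k+5$ and $3k+3$ lie in $(3K,6K]$, and are congruent to $1$, $2$ and $0$ modulo $3$. So different steps use different places.

### 4.3 The final translation

The places $(S+1,j)$ with $3\nmid j$ are still unused. List their indices as $j_1<\dots<j_{2K}$. Explicitly, $j_t=3K+\lfloor(3t-1)/2\rfloor$.

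For each step $(S,k)$, with data $\sigma,\tau$ as above, define a *tag*
$$g_{2K-k}=\sigma+H_S\tau.$$
The tag is less than $H_{S+1}$ and determines $(\sigma,\tau)$. Put $g_t=0$ for the other indices $t\in\{1,\dots,2K\}$.

Now freely choose $w_1,\dots,w_{2K}\in\{0,\dots,H_{S+1}-1\}$, and set
$$z_*=\sum_{t=1}^{2K}\big((1+i)w_t+g_t\big)\,Q_{S+1}^{-j_t},\qquad\varphi_*=0 .$$
The $t$-th digit of $z_*$ determines $g_t$, which is its real part minus its imaginary part. Since $2j_t\le6K+3t$, the tag of step $(S,k)$ is stored at a place of value
$$Q_{S+1}^{-j_{2K-k}}\ \ge\ \delta\,Q_S^{3k}.\tag{5}$$

### 4.4 The lines

Regard $*$ as an index that comes after all steps. To each choice of the data and of the $w_t$, associate the line $\ell(p,\phi)$ with
$$p=\sum_m\exp\Big(2i\sum_{l<m}\varphi_l\Big)\,z_m,\qquad\phi=\sum_m\varphi_m .\tag{6}$$
The sums over $m$ include $*$.

By (3), $|F|\le9\sqrt2\,H_s^2\le H_{s+1}$. Consequently every digit that we have placed in generation $s$ has absolute value at most $3H_s$. Sums of distinct $z_m$ are therefore expansions, and so are differences of two such sums. The same holds for the $\varphi_m$. Lemma 5(a) gives $|p|,|\phi|\le1$.

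## 5. The lines are well separated

Consider two different choices, giving $(p,\phi)$ and $(p',\phi')$, and define $W$ by (1). The following proposition is the main estimate.

**Proposition 6.** *Suppose the data of the two choices first differ at the step $m=(s,k)$. Put*
$$Q=Q_s,\qquad d=Q^{-3k},\qquad\eta=d^2Q^{-6},\qquad\Sigma=\sum_{l\ge m}(z_l-z_l').$$
*Then:*

*(i) $|W|+|\phi-\phi'|\le d$;*

*(ii) $W=\Sigma+O(d^2/L^2)$;*

*(iii) $|\operatorname{Re}W|\ge\eta/2$ and $|\operatorname{Im}W|\ge\eta/2$.*

*Proof.* Write $z=z_m$ and $\varphi=\varphi_m$, and let $u,v,\sigma,\tau,F$ refer to step $m$. Put
$$Z=\sum_{l>m}z_l,\qquad\Phi=\sum_{l>m}\varphi_l,$$
so that $\Sigma=\Delta z+\Delta Z$.

**Sizes of the terms.** The place $(s,3k+6)$ exists and has value $dQ^{-6}$. Among the places of at least this value, step $m$ uses $(s,3k+1)$ and $(s,3k+5)$. The only one used by a later index is $(s,3k+4)$, which belongs to step $(s,k+1)$ if that step exists. By Lemma 5(a),
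$$
\begin{aligned}
z&=d\,\big(uQ^{-1}+2vQ^{-5}+O(Q^{-6}/L)\big),&
Z&=d\,\big(AQ^{-4}+O(Q^{-6}/L)\big),\\
\varphi&=d\,\big(\sigma Q^{-1}+\tau Q^{-5}\big),&
\Phi&=d\,\big(BQ^{-4}+O(Q^{-6}/L)\big).
\end{aligned}\tag{7}
$$
Here $A=A_1+iA_2\in\mathbb Z[i]$ and $B\in\mathbb Z$, and all of $u,v,\sigma,\tau,A,B$ are $O(Q/L)$. The same lemma gives
$$|z|+|\varphi|=O(d/L),\qquad\sum_{l>m}\big(|z_l|+|\varphi_l|\big)=O(dQ^{-3}/L).\tag{8}$$
The primed quantities satisfy the same estimates.

**Expansion of $W$ to second order.** Let $p^0$ and $\phi^0$ be the contributions to (6) of the steps before $m$. They are the same for both choices. By (8), removing the rotations by $\varphi_l$ with $l>m$ changes $p$ by $O\big((dQ^{-3}/L)^2\big)=O(\eta/L^2)$. Thus
$$p=p^0+e^{2i\phi^0}\big(z+e^{2i\varphi}Z\big)+O(\eta/L^2),\qquad\phi=\phi^0+\varphi+\Phi .$$
Both $p^0$ and $\phi^0$ cancel in (1). With $\Psi=\varphi+\varphi'+\Phi+\Phi'$, we get
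$$W=e^{-i\Psi}\Delta z+e^{-i(\Phi+\Phi')}\big(e^{i\Delta\varphi}Z-e^{-i\Delta\varphi}Z'\big)+O(\eta/L^2).$$
By (8), replacing $e^{-i(\Phi+\Phi')}$ by $1$ costs $O(\eta/L^2)$. Replacing the other exponentials by their linear Taylor polynomials costs $O(d^3/L^3)$. This is also $O(\eta/L^2)$, because $k\ge2$ gives $d\le Q^{-6}$. Hence
$$W=\Sigma-i\Psi\,\Delta z+i\,\Delta\varphi\,(Z+Z')+O(\eta/L^2).\tag{9}$$
Together with (8), this proves (ii). It also gives $|W|+|\phi-\phi'|=O(d/L)$, which proves (i).

**Reduction to integers.** Substitute (7) into the two products in (9). A product of digit terms carrying $Q^{-\alpha}$ and $Q^{-\beta}$ is $O(d^2Q^{2-\alpha-\beta}/L^2)$, which is $O(\eta/L^2)$ when $\alpha,\beta\ge4$. Every product involving a remainder from (7) is also $O(\eta/L^2)$. Keeping the other products, we obtain
$$
\begin{aligned}
\Psi\,\Delta z/\eta={}&Q^4(\sigma+\sigma')\Delta u+Q(B+B')\Delta u\\
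&+(\tau+\tau')\Delta u+2(\sigma+\sigma')\Delta v+O(L^{-2}),\\[2pt]
\Delta\varphi\,(Z+Z')/\eta={}&Q(A+A')\Delta\sigma+O(L^{-2}).
\end{aligned}\tag{10}
$$

Next, $\Sigma$ is an expansion. The place $(s+1,3k+3)$ has value $\eta$, and the digit of $\Sigma$ there is $i\Delta F$. The value of every earlier place is an integer multiple of $Q_{s+1}\eta=Q^2\eta$. By Lemma 5(a),
$$\Sigma/\eta\in i\Delta F+Q^2\mathbb Z[i]+O(1/L).$$
Combining this with (9) and (10) gives
$$\frac{W}{i\eta}=E_1+iE_2+O(1/L),\tag{11}$$
where, for $h=1,2$ and some integers $G_h$,
$$
\begin{aligned}
E_h={}&D(u_h,\tau;u_h',\tau')+2D(v_h,\sigma;v_h',\sigma')\\
&+Q\big[(A_h+A_h')\Delta\sigma-(B+B')\Delta u_h\big]+Q^2G_h .
\end{aligned}\tag{12}
$$

**Proof of (iii).** We bound $|\operatorname{Im}W|$ in two cases.

*Case 1: $(\Delta u_1,\Delta v_1,\Delta\sigma,\Delta\tau)\ne0$.* Let $j$ be the least valuation of these four integers. Then $2^j<H_s=Q/L$, so $2^{j+2}$ divides $Q$.

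Take $h=1$ in (12). By Lemma 4, the two terms on the first line have valuations
$$2\min\{\nu(\Delta u_1),\nu(\Delta\tau)\}\qquad\text{and}\qquad1+2\min\{\nu(\Delta v_1),\nu(\Delta\sigma)\}.$$
At least one of these is finite, and if both are finite they have different parities. So the sum of the two terms has valuation $2j$ or $2j+1$.

The second line of (12) is divisible by $2^jQ$, hence by $2^{2j+2}$. Thus $E_1$ is a nonzero integer, and (11) gives $|\operatorname{Im}W|\ge\eta/2$.

*Case 2: $\Delta u_1=\Delta v_1=\Delta\sigma=\Delta\tau=0$.* Now $\Delta\varphi=0$, and (10) gives $\operatorname{Re}(\Psi\Delta z)=O(\eta/L^2)$. By (9),
$$\operatorname{Im}W=\operatorname{Im}\Sigma+O(\eta/L^2).$$
The data differ at step $m$, so $(\Delta u_2,\Delta v_2)\ne0$. The expansion $\operatorname{Im}\Sigma$ therefore has a nonzero digit at a place of value at least $dQ^{-5}$. Lemma 5(b) gives $|\operatorname{Im}\Sigma|\ge dQ^{-5}/2\ge\eta$. Again $|\operatorname{Im}W|\ge\eta/2$.

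The bound on $|\operatorname{Re}W|$ is proved in the same way, with the indices $1$ and $2$ exchanged and with real and imaginary parts exchanged. ∎

**Proposition 7.** *There is an absolute constant $c_1>0$ such that any two different choices give lines at distance at least $c_1Q_S^{-12K-12}$.*

*Proof.* Suppose first that the data agree at every step. Then $\phi=\phi'$ and the tags agree, so
$$W=z_*-z_*'=(1+i)x,\qquad x=\sum_t\Delta w_t\,Q_{S+1}^{-j_t}.$$
Some $\Delta w_t$ is nonzero, so $|x|\ge\delta/2$ by Lemma 5(b). By Lemma 3, the distance is at least $c_0|x|/\sqrt2\ge c_0\delta/3$.

Now suppose that the data first differ at $m=(s,k)$, and use the notation of Proposition 6. One of $|\operatorname{Re}W|$ and $|\operatorname{Im}W|$ is at least $|W|/\sqrt2$, and the other is at least $\eta/2$. By Lemma 3 and Proposition 6(i), the distance is at least
$$\frac{c_0\,\eta\,|W|}{3d}=\frac{c_0}3\,Q^{-6}\,d\,|W|.$$
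Since $Q\le Q_S$ and $\delta=Q_S^{-12K}$, it suffices to prove
$$d\,|W|\ge\tfrac14\,\delta\,Q^{-6}.\tag{13}$$

If $d^3\ge\delta$, then $d|W|\ge d\eta/2=d^3Q^{-6}/2$, and (13) holds.

Assume $d^3<\delta$. Then $s=S$, because $s<S$ would give $d\ge Q_{S-1}^{-6K}=\delta^{1/4}$. We claim that $\Sigma$ has a nonzero digit at a place of value at least $\delta/d$.

- If $(u,v)\ne(u',v')$, there is a nonzero digit at a place of value at least $dQ^{-5}$. This is at least $\delta/d$, since $d\ge Q^{-6K+6}$.
- Otherwise $(\sigma,\tau)\ne(\sigma',\tau')$. The two tags of step $m$ then differ, so the corresponding digits of $z_*$ and $z_*'$ differ. By (5), their place has value at least $\delta/d$.

This proves the claim. Lemma 5(b) and Proposition 6(ii) now give
$$|W|\ge\frac{\delta}{2d}-O(d^2/L^2)\ge\frac{\delta}{4d},$$
where we used $d^2<\delta/d$. This proves (13). ∎

## 6. Proof of Theorem 1

By Proposition 7, different choices give different lines. Their number is
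$$N_0=H_{S+1}^{2K}\prod_{s=1}^SH_s^{6(K-1)}.$$
Since $\log_LH_s=2^s-1$,
$$
\begin{aligned}
\log_LN_0&=2K(2^{S+1}-1)+6(K-1)(2^{S+1}-2-S)\\
&\ge(16K-12)\,2^S-20KS .
\end{aligned}\tag{14}
$$
By Proposition 7 and the first paragraph of Section 2,
$$R_N\ge\frac{c_1}{2}\,L^{-(12K+12)2^S}\qquad\text{whenever }3\le N\le N_0.\tag{15}$$

Given a large $N$, put $n=\log_LN$ and $\lambda=\sqrt{n\log n}$. Choose $S$ with $\lambda\le2^S<2\lambda$, and let $K$ be the least integer such that
$$(16\cdot2^S-20S)\,K\ge n+12\cdot2^S.$$
By (14), $N_0\ge N$.

We have $S=O(\log n)$, and $K$ has order $n/\lambda$. In particular $K\ge2$ for large $N$, and $KS=O(\lambda)$. Minimality of $K$ gives $16K\,2^S\le n+O(\lambda)$, and hence
$$(12K+12)\,2^S\le\tfrac34n+O(\lambda).$$
Since $L$ is an absolute constant, (15) yields
$$R_N\ge N^{-3/4}\exp\!\big(-O(\sqrt{\log N\,\log\log N}\,)\big).$$
The other two assertions of Theorem 1 follow at once. ∎

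## 7. Remarks

**The remaining gap.** We now have
$$r^{-4/3+o(1)}\le\mathcal N(r)\le O(r^{-3/2})\qquad(r\to0).$$
For completeness, here is a proof of the known upper bound. Take the piece of each cylinder of length $2\sqrt r$ centred at its cross-section through the point of contact. It has volume $2\pi r^{5/2}$ and lies in the shell $1\le|x|\le1+3r$, whose volume is $O(r)$. Whether either exponent is sharp remains open. The construction is asymptotic and does not improve the records for small $N$.

**Higher dimensions.** Fix $n\ge4$, and consider cylinders of radius $r$ around lines in $\mathbb R^n$. The number of parallel cylinders that can touch the unit ball has order $r^{-(n-2)}$. Theorem 1 gives packings with $r^{-(n-2)-1/3+o(1)}$ cylinders.

To see this, take a maximal $2r$-separated set of points $y$ in the ball of radius $1/2$ in $\mathbb R^{n-3}$. Each slice $\mathbb R^3\times\{y\}$ meets the unit sphere in a 2-sphere of radius at least $1/2$. In each slice, place $r^{-4/3+o(1)}$ lines tangent to that 2-sphere with pairwise distances at least $2r$. All these lines are tangent to the unit sphere of $\mathbb R^n$ and are $2r$-separated. Dilation by $1+r$ gives the axes of the packing.

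## References

[BMP] P. Brass, W. Moser and J. Pach, *Research Problems in Discrete Geometry*, Springer, 2005.

[BW] P. Braß and C. Wenk, On the number of cylinders touching a ball, *Geom. Dedicata* 81 (2000), 281–284.

[CDPS] M. Ceria, J. De Beule, F. Pavese and V. Smaldore, On large partial ovoids of symplectic and Hermitian polar spaces, arXiv:2203.04553.

[G] A. Glazyrin, Upper bounds for packings of cylinders around the unit sphere, arXiv:2611.00251.

[HPVZ] Z. Hunter, C. Pohoata, J. Verstraete and S. Zhang, Large point-line matchings and small Nikodym sets, arXiv:2601.19879.

[HS] A. Heppes and L. Szabó, On the number of cylinders touching a ball, *Geom. Dedicata* 40 (1991), 111–116.

[K] W. Kuperberg, Problem 3.3, DIMACS report on the Workshop on Polytopes and Convex Sets, Rutgers University, 1990.

[LZ] A. Logunov and D. Zakharov, A fractal-like configuration of point-line pairs for the minimal distance problem, arXiv:2511.10509.

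[MR] I. Matić and R. Radoičić, A computer-assisted proof of Kuperberg's six-cylinder conjecture, arXiv:2607.24691.

[MRS] I. Matić, R. Radoičić and A. Spomer, Insertion and expansion of cylinders around the unit ball, arXiv:2610.13972.

[OS] O. Ogievetsky and S. Shlosman, The six cylinders problem: $\mathbb D_3$-symmetry approach, arXiv:1805.09833.

[P] C. Pohoata, The sharp exponent for the minimal distance problem, arXiv:2607.20422.

[R] I. Z. Ruzsa, Difference sets without squares, *Period. Math. Hungar.* 15 (1984), 205–209.
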